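# Revealing Equilibrium in Multidimensional Matching Markets with Signaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study competitive signaling equilibrium (CSE) in large one-to-one matching markets where actions and the types on both sides are multidimensional. If senders can also send costless messages, a CSE that passes Criterion D1 always exists. Under a local sorting condition, which cannot be weakened, every such equilibrium reveals everything that matters for matching. With quasilinear utility we characterize all of them. If the signaling cost is linear and the surplus is convex in the sender's type, messages are unnecessary and, under a twist condition, every equilibrium is separating. If the sender's action does not interact with the receiver's type, matching solves an optimal transport problem and, under regularity conditions, the equilibrium is unique. If they do interact, any nonempty compact set of positive profit vectors can be the equilibrium set.

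## 1 Introduction

A worker builds a record before she looks for a job, and firms bid for her after reading it. The wage attached to a record depends on what it reveals and on which firms compete for it. What it reveals depends in turn on what other workers can earn with other records. Han, Sam, and Shin (2024, henceforth HSS) formalize this interaction between senders (workers) and receivers (firms) as a competitive signaling equilibrium (CSE). With totally ordered types and actions, they show that Criterion D1 is equivalent to monotonicity of the equilibrium. With quasilinear utility, they derive a unique equilibrium from a differential equation that starts at the lowest match.

Skills, jobs and credentials usually have several dimensions, and firms disagree about who the better worker is. There is then no lowest match, and the matching is not known in advance. We ask whether a D1 equilibrium exists in such a market, what it reveals, who matches with whom, and whether it is unique.

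**Existence of CSE.** A D1 CSE exists for arbitrary compact type spaces, arbitrary type distributions and continuous utilities, provided senders can attach a costless label to their action (Theorem 1). We use no single crossing, smoothness or quasilinearity. Labels matter because receivers differ: two senders may need the same action and wage but different partners. Without labels, existence can fail in a smooth market with two types on each side (Example 1).

**Revealing CSE.** We call a CSE revealing if no receiver would want to change partners upon learning every sender's type. Every D1 CSE is revealing under a local sorting condition, and with quasilinear utility no weaker condition gives this conclusion (Theorem 2). The condition is imposed one receiver and one action at a time, so it requires no common ranking of senders.

**Characterization and separation.** With quasilinear utility, receivers' profits act as prices. Each profit function determines a unique payoff function for senders, the multidimensional Riley payoff. The D1 CSEs are exactly the outcomes that deliver this payoff and clear the market for receivers (Theorem 3). When the signaling cost is linear and the surplus convex in the sender's type, labels can be dropped. A twist condition then makes every D1 CSE separating in all dimensions (Theorem 4). This result allows arbitrary complementarity between the sender's action and the receiver's type.

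**Uniqueness and multiplicity.** That complementarity is irrelevant for uniqueness in HSS, but decisive here. Without it, matching and profits are those of the complete-information market, and under standard regularity conditions the outcome is unique (Theorem 5). With it, the set of equilibrium profit vectors can be any nonempty compact set (Theorem 6). This happens even though all the equilibria are revealing.

### 1.1 Related literature

Riley (1979) identifies the least costly separating outcome. Cho and Sobel (1990) and Ramey (1996) show that Criterion D1 (Banks and Sobel 1987; Cho and Kreps 1987) selects it when types are ordered. Quinzii and Rochet (1985) and Engers (1987) construct separating outcomes with multidimensional types and identical buyers. Engers's condition relating marginal signaling costs to product value is the model for our sorting condition. So is the local sorting assumption of Guerrieri, Shimer, and Wright (2010), who have finitely many ordered types and identical principals. Our Lemma 2, which holds profits fixed, is a version of these Pareto-dominance and uniqueness results. Its proof follows the pattern of Perron's method for viscosity solutions (Ishii 1987). Our contribution is to determine profits and matching together with signaling.

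Gale (1992) studies refined Walrasian equilibria under adverse selection with finitely many types on both sides. Azevedo and Gottlieb (2017) prove existence for general consumer types when identical firms break even. We borrow from them, and from Dubey and Geanakoplos (2002), the device of opening every market with a few fictitious traders. The idea that cheap talk restores existence in infinite signaling games is due to Manelli (1996); see Manelli (1997) for refinements. These last two papers have a single receiver and no market clearing.

Signaling with a continuum of types on both sides is studied by Hopkins (2012), Kurlat and Scheuer (2021), and HSS, all with one-dimensional types. Multidimensional matching under complete information is an optimal transport problem (Shapley and Shubik 1971; Gretsky, Ostroy, and Zame 1992; Lindenlaub 2017). So is hedonic equilibrium with private values (Chiappori, McCann, and Nesheim 2010; Ekeland 2010). Chiappori, McCann, and Pass (2016) point out that this link is lost when one side cares directly about the other's hidden type. Theorem 5 shows when signaling restores the link, and Theorem 6 shows how badly it can fail. The latter is a counterpart of Mas-Colell's (1977) theorem on equilibrium price sets in exchange economies.

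## 2 Competitive signaling equilibrium

Sender types form a compact metric space $Z$, and receiver types a compact metric space $X$. The populations are finite Borel measures $G$ and $H$ with full support, whose total masses may differ. The action set $S$ is a closed subset of a Euclidean space. Suppose that sender $z$ takes action $s$ and is matched with receiver $x$, whose reaction (a wage) is $t\in\mathbb R$. Their utilities are $u(t,s,z)$ and $g(t,s,z,x)$. Staying out yields zero. Utilities are *quasilinear* if $u=t-c(s,z)$ and $g=v(x,s,z)-t$.

**Assumption A.** (i) $u$ and $g$ are continuous. As functions of $t$, $u$ is an increasing and $g$ a decreasing bijection of $\mathbb R$. (ii) There is a nonempty compact $S_0\subset S$ such that $u(t,s,z)\ge0$ and $g(t,s,z',x)\ge0$ together imply $s\in S_0$.

Part (ii) says that extreme actions leave no gains from trade. The timing follows HSS, except for the label.

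- **S1.** Agents decide whether to enter.
- **S2.** Each entering sender chooses an observable *signal* $a=(s,\ell)\in A:=S\times L$. The label $\ell$ is costless and lies in a Polish space $L$.
- **S3.** Each entering receiver chooses a signal, is matched at random with a sender who sent it, and pays its market reaction.

An equilibrium is *without talk* if $L$ is a singleton.

For a continuous payoff function $U:Z\to\mathbb R_+$, define the reservation reaction $r_U$ by $u(r_U(s,z),s,z)=U(z)$. It is continuous. Let

$$\omega_U(s)=\min_{z\in Z}r_U(s,z),\qquad K_U(s)=\arg\min_{z\in Z}r_U(s,z).\tag{1}$$

Criterion D1 discards type $z$ after action $s$ if some other type gains strictly at every reaction at which $z$ gains weakly. This happens exactly when $z\notin K_U(s)$. Below, subscripts on measures denote marginals.

**Definition 1.** A *D1 CSE* consists of a label space $L$, Borel maps $\tau:A\to\mathbb R$ and $\mu:A\to\Delta(Z)$, measures $\alpha$ on $Z\times A$ and $\beta$ on $X\times A$ with $\alpha_Z\le G$ and $\beta_X\le H$, and continuous payoff functions $U,\Pi\ge0$, such that:

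1. $u(\tau(a),s,z)\le U(z)$ for all $(z,a)$, with equality $\alpha$-a.e., and $U=0$ holds $(G-\alpha_Z)$-a.e.
2. $\int g(\tau(a),s,z,x)\,\mu(a)(dz)\le\Pi(x)$ for all $(x,a)$, with equality $\beta$-a.e., and $\Pi=0$ holds $(H-\beta_X)$-a.e.
3. $\alpha_A=\beta_A$, and $\alpha(dz,da)=\mu(a)(dz)\,\alpha_A(da)$.
4. $\operatorname{supp}\mu(a)\subset K_U(s)$ for every $a=(s,\ell)$.

Conditions 1 and 2 are optimality, condition 3 is market clearing and Bayes' rule, and condition 4 is D1. The inequalities in 1 and 2 say that at no signal, used or unused, is there a reaction that makes both a sender and a receiver strictly better off. They therefore include the stability and no-deviation requirements of HSS.

By condition 1, $\tau(a)\le\omega_U(s)$, with equality $\alpha_A$-a.e. Raising $\tau$ to $\omega_U$ preserves all four conditions. We therefore always take $\tau(a)=\tau(s)=\omega_U(s)$, and write $K=K_U$. The *outcome* $\gamma$ is the distribution of $(z,s,x)$ under $\mu(a)(dz)\,\beta(dx,da)$. By Assumption A(ii), it uses only actions in $S_0$.

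**Theorem 1 (Existence of CSE).** *Under Assumption A, a D1 CSE exists.*

The proof adds a few receivers who demand each action at any price. Real senders must then supply every action, so beliefs are Bayesian and concentrated on the types most willing to take it. As these receivers vanish, actions that carry different beliefs may merge, and the labels keep them apart.

Proofs not given in the text are in the appendix.

## 3 Revealing CSE

**Definition 2.** A D1 CSE is *revealing* if

$$g(\tau(s),s,z,x)\le\Pi(x)\qquad\text{for all }x\in X,\ s\in S,\ z\in K(s).\tag{2}$$

By condition 2, the outcome of a revealing CSE is concentrated on the compact set

$$\Gamma=\{(z,s,x): z\in K(s),\ g(\tau(s),s,z,x)=\Pi(x)\}.\tag{3}$$

If types became public after actions were sunk, no receiver could profitably bid an entrant away from her partner. With quasilinear utility, (2) and (3) also show that $\gamma$ maximizes $\int v$ among all measures with the same distributions of $(z,s)$ and of $x$. Matching is then efficient given the actions.

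**Assumption B (Sorting).** For every $(t,s,z,x)$ and $k<g(t,s,z,x)$, each neighborhood of $(t,s)$ in $\mathbb R\times S$ contains a pair $(t',s')$ such that $u(t',s',z)>u(t,s,z)$, while
$$u(t',s',z')\le u(t,s,z')\quad\text{for all }z'\text{ with }g(t,s,z',x)\le k.$$

In words, some small change of contract attracts $z$ without attracting the types that receiver $x$ values less.

Suppose that $S=\mathbb R^n$ and that $u$ is continuously differentiable in $(t,s)$ with $u_t>0$. Then B holds if no type's marginal cost vector $-\nabla_su/u_t$ is a convex combination of the vectors of types that $x$ values strictly less. To see this, move $s$ along the normal of a separating hyperplane and move $t$ at an intermediate rate.

Assumption B also holds in the one-dimensional model, where $S=\mathbb R_+$, $u$ is decreasing in $s$ and has strict single crossing, and $g$ is strictly increasing in $z$. There one raises $s$ along the indifference curve of the highest type with $g\le k$.

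**Lemma 1.** *Let Assumptions A and B hold, and let $U$ be continuous. Suppose that $z\in K_U(s)$ and $g(\omega_U(s),s,z,x)>\pi$. Then there is $(t',s')$ with $u(t',s',z)>U(z)$ such that $g(t',s',z',x)>\pi$ for every $z'$ with $u(t',s',z')>U(z')$.*

**Theorem 2 (Revealing CSE Theorem).** *Let Assumption A hold.*

*(i) Under Assumption B, every D1 CSE is revealing.*

*(ii) Suppose that utilities are quasilinear and B fails. Then there are populations supported on compact subsets of $Z$ and $X$, and a continuous function $C(s)$, with the following property. The market with cost $c(s,z)+C(s)$ satisfies A and has a D1 CSE in which a positive mass of matches violates (2).*

**Proof of (i).** Suppose that (2) fails at $(x,s,z)$. Take $(t',s')$ from Lemma 1 with $\pi=\Pi(x)$. Since $z$ strictly prefers $(t',s')$, we have $\tau(s')<t'$. Thus every $z'\in K(s')$ also strictly prefers it, and
$$g(\tau(s'),s',z',x)>g(t',s',z',x)>\Pi(x).$$
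Beliefs after $s'$ are supported on $K(s')$, so this contradicts condition 2. ∎

With quasilinear utility, B is preserved when we shrink the type spaces or add a type-independent cost. It is therefore necessary and sufficient for revelation throughout the family of markets in part (ii).

The next result says when labels can be dropped.

**Proposition 1.** *Suppose that the outcome of a revealing CSE is concentrated on a Borel set $\Gamma'\subset\Gamma$ such that*
$$(z,s,x),\,(z',s,x')\in\Gamma'\ \Longrightarrow\ g(\tau(s),s,z',x)=\Pi(x).\tag{4}$$
*Then there is a D1 CSE without talk that has the same $U$, $\Pi$, $\tau$ and the same distributions of $(z,s)$ and $(x,s)$. Condition (4) holds for $\Gamma'=\Gamma$ if, at each $(t,s)$, all receivers rank the senders in the same way.*

Receivers agree in the one-dimensional model, and their ranking is strict. Theorems 1 and 2 and Proposition 1 therefore give that model a separating D1 CSE without talk when reactions are unrestricted. Neither quasilinearity nor the Lipschitz condition of HSS is needed.

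## 4 Characterization and uniqueness of CSE

Throughout this section, utilities are quasilinear and Assumption A holds. For a continuous profit function $\Pi\ge0$, let
$$V_\Pi(s,z)=\max_{x\in X}\,[v(x,s,z)-\Pi(x)].$$
This is the highest bid for a sender who takes action $s$ and is known to be of type $z$.

**Definition 3.** A function $U:Z\to\mathbb R_+$ is *sustainable* given $\Pi$ if each $z$ with $U(z)>0$ has a contract $(t,s)$ such that
$$t\le V_\Pi(s,z),\qquad t-c(s,z)=U(z),\qquad t-c(s,z')\le U(z')\ \text{ for all }z'.\tag{5}$$
It is *deviation-proof* given $\Pi$ if it is continuous and $V_\Pi(s,z)\le\omega_U(s)$ for all $s$ and all $z\in K_U(s)$.

**Lemma 2.** *Under Assumption B, there is a largest sustainable function $R_\Pi$. It is the only function that is both sustainable and deviation-proof.*

We call $R_\Pi$ the *Riley payoff*. Let $\Gamma_\Pi$ be the set (3) computed with $U=R_\Pi$ and $\tau=\omega_U$.

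**Theorem 3 (Characterization of CSE).** *Let Assumption B hold, and let $\Pi\ge0$ be continuous. Then $U$, $\Pi$ and $\gamma$ are the payoffs and the outcome of a D1 CSE if and only if:*

1. *$U=R_\Pi$;*
2. *$\gamma$ is concentrated on $\Gamma_\Pi$;*
3. *$\gamma_Z\le G$, $\gamma_X\le H$, and $\int U\,d(G-\gamma_Z)=\int\Pi\,d(H-\gamma_X)=0$.*

Beliefs have disappeared from these conditions. The set $\Gamma_\Pi$ is the senders' demand for receivers at the prices $\Pi$, and the last condition clears that market.

**Example 1.** Let $Z=X=\{-1,1\}$ and $S=\mathbb R$, with
$$c(s,z)=s^2/2-zs,\qquad v(x,s,z)=\mathbf 1\{x=z\}-2zs.$$
Each sender type has mass 1 and each receiver type has mass 3, so $\Pi=0$ in every equilibrium. Assumption B holds because the two marginal costs differ.

The function $U\equiv1$ is sustained by the contract $(t,s)=(1,0)$. For $s\ne0$ we have $K_U(s)=\{\operatorname{sign}s\}$ and
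$$V_\Pi(s,\operatorname{sign}s)=1-2|s|<1+s^2/2-|s|=\omega_U(s).$$
Hence $R_\Pi\equiv1$ and $\Gamma_\Pi=\{(z,0,z):z\in Z\}$. In every D1 CSE, both types choose $s=0$ and each is matched with the receiver $x=z$. Without talk, $z$ and $x$ are independent given $s$. There is therefore no D1 CSE without talk.

### 4.1 Separating CSE

We next consider the standard multidimensional specification. A convex body is a compact convex set with nonempty interior.

**Assumption 1.** $Z\subset\mathbb R^n$ is a convex body and $G$ has a density. The cost is $c(s,z)=C(s)-s\cdot z+D(z)$, with $D$ convex on $\mathbb R^n$. The surplus $v$ is convex in $z$. Either $S=\mathbb R^n$, or $S=\mathbb R^n_+$ and $v$ is non-decreasing in $z$.

**Assumption 2.** $X$ is a convex body and $H$ has a density. The gradient $\nabla_xv$ is continuous, and $z\mapsto\nabla_xv(x,s,z)$ is injective for each $(x,s)$.

Assumption 1 covers the quadratic cost $|s-z|^2/2$. It also covers the cost $\sum_is_i/\theta_i$, with $z_i=-1/\theta_i$. Assumption 2 is the twist condition of optimal transport. Neither restricts the interaction between $x$ and $s$.

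We use the following theorem of Larman (1971), in the form for convex functions given by Caravenna and Daneri (2010).

**Lemma 3 (Larman).** *Let $f:\mathbb R^n\to\mathbb R$ be convex. Lebesgue-almost every $z$ is a point of differentiability of $f$ and lies in the relative interior of the convex set $\{z':\nabla f(z)\in\partial f(z')\}$.*

A singleton counts as its own relative interior.

**Theorem 4 (Existence of separating CSE).** *Assumption 1 implies Assumption B and the following.*

*(i) A D1 CSE without talk exists. In every D1 CSE, almost every entrant $z$ takes a single action $\sigma(z)$, and the labels can be dropped.*

*(ii) If Assumption 2 also holds, every D1 CSE is separating: $K(\sigma(z))=\{z\}$ for almost every entrant $z$.*

Part (ii) relies on the heterogeneity of receivers. Identical receivers would only need to learn a one-dimensional value. Here a pool of several types could be hired only by receivers at a kink of the profit function, and those receivers have measure zero.

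### 4.2 Unique CSE

**Assumption 3.** $v(x,s,z)=w(x,z)+b(s,z)$ with $w$ and $b$ continuous, and $H(X)>G(Z)$. For some action $s^\circ$, $\min_{x,z}v(x,s^\circ,z)>\max_zc(s^\circ,z)$.

The first part is the restriction used by Hopkins (2012). The rest ensures that all senders enter.

Let $W_\Pi(z)=\max_x[w(x,z)-\Pi(x)]$. A *matching* is a measure $\eta$ on $Z\times X$ with $\eta_Z=G$ and $\eta_X\le H$. When types are public, the choice of action separates from the choice of partner. A *complete-information equilibrium* is then a matching $\eta$ and a continuous $\Pi\ge0$ such that
$$w(x,z)-\Pi(x)=W_\Pi(z)\quad\eta\text{-a.e.},\qquad \int\Pi\,d(H-\eta_X)=0.$$

**Theorem 5 (Unique CSE).** *Let Assumptions B and 3 hold.*

*(i) The pairs $(\gamma_{Z\times X},\Pi)$ that arise in D1 CSEs are exactly the complete-information equilibria. The equilibrium matchings are exactly the maximizers of $\int w\,d\eta$.*

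*(ii) Suppose that $Z$ is a convex body, $G$ has a positive density, $X$ is connected, and $\nabla_zw$ is continuous. Then $U$ and $\Pi$ are unique.*

*(iii) Suppose in addition that $\nabla_zc$ is continuous, and that $x\mapsto\nabla_zw(x,z)$ and $s\mapsto\nabla_zc(s,z)$ are injective. Then the outcome $\gamma$ is unique.*

**Example 2.** Let $Z,X\subset\mathbb R^n$ be convex bodies with positive densities, and let $S=\mathbb R^n$. Take
$$c(s,z)=|s-z|^2/2,\qquad v(x,s,z)=k+x\cdot(z+Ns).$$
By Theorem 4, a separating D1 CSE without talk exists for every matrix $N$.

If $N=0$, $k$ is large and $H(X)>G(Z)$, the outcome is unique. Sender $z$ is matched with $x=\nabla W_\Pi(z)$, the Brenier (1991) map onto the active receivers. She takes the action $z+\nabla U(z)$, where
$$U+\tfrac12|\nabla U|^2=W_\Pi\quad\text{a.e.}$$
This partial differential equation takes the place of the ordinary differential equation in HSS.

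### 4.3 Multiple CSEs

Under complete information, equilibrium profit functions solve the dual of a linear program, so they form a convex set. One might expect revealing equilibria to inherit some of this structure. They do not.

**Theorem 6 (Multiplicity of CSE).** *Let $d\ge1$, and let $P\subset(0,1)^d$ be nonempty and compact. There is a quasilinear market with $X=\{0,1,\dots,d\}$ that satisfies Assumptions A and B and in which the set of D1 CSE profit vectors $(\Pi(1),\dots,\Pi(d))$ is exactly $P$. Each of them is attained without talk.*

The mechanism is credential inflation. Suppose that jobs of one kind require their own credential and that their wage rises. Unsuitable workers from other sectors are then more tempted to acquire the credential, so it must become more demanding. Credentials elsewhere can become easier. A suitable worker who finds signaling costly may therefore leave the sector whose wage has risen. The proof uses this effect to generate an arbitrary Lipschitz demand for receivers. The resulting equilibria differ in the actions taken, as well as in transfers.

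## 5 Concluding remarks

Existence and revelation in matching markets with signaling do not depend on an order on types. Uniqueness is more fragile. In several dimensions it holds, under regularity conditions, when the sender's action does not interact with the receiver's type. Without that restriction, the equilibrium set can be arbitrary.

Two questions remain. We take reactions to be unrestricted, so the binding wage floors and ceilings analyzed by HSS are not covered. In several dimensions they would call for a model of rationing. Also, the markets in Theorem 6 do not satisfy Assumption 1. We do not know whether the separating equilibrium of Theorem 4 is unique when $x$ and $s$ interact.

## Appendix

Spaces of measures carry the weak topology. We repeatedly use the Kuratowski–Ryll-Nardzewski theorem in this form: a correspondence from a metric space into a compact metric space, with closed graph and nonempty values, has a Borel selection.

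### A Proof of Theorem 1

By Assumption A, we can choose $M_1$ with $g(M_1,\cdot)<0$ on $S_0\times Z\times X$. We can then choose $M>\max\{M_1,0\}$ such that, on $S_0\times Z$,
$$u(-M,\cdot)<0\qquad\text{and}\qquad\min u(M,\cdot)>\max\{0,\max u(M_1,\cdot)\}.$$
Write $\bar g(t,s,\nu,x)=\int g(t,s,z,x)\,\nu(dz)$. Let $S_n\subset S_0$ be finite and $1/n$-dense in $S_0$, and let $\varepsilon_n=G(Z)/(2n|S_n|)$.

**Step 1: a perturbed market.** Consider tuples $(\tau,\mu,\alpha,\beta)$ with $\tau\in[-M,M]^{S_n}$ and $\mu\in\Delta(Z)^{S_n}$, where $\alpha$ is a measure on $Z\times S_n$ with $\alpha_Z\le G$ and $\beta$ is a measure on $X\times S_n$ with $\beta_X\le H$. They form a compact convex set. Define excess demand by
$$e(s)=\beta(X\times\{s\})+\varepsilon_n-\alpha(Z\times\{s\}).$$
Map each tuple to the set of tuples $(\tau',\mu',\alpha',\beta')$ such that:

- $\tau'(s)$ maximizes $t\,e(s)$ over $t\in[-M,M]$;
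- $\alpha(\cdot\times\{s\})=\alpha(Z\times\{s\})\,\mu'(s)$;
- $\alpha'$ maximizes $\int u(\tau(s),s,z)\,d\alpha'$;
- $\beta'$ maximizes $\int\bar g(\tau(s),s,\mu(s),x)\,d\beta'$.

This correspondence has a closed graph and nonempty convex values. By the Fan–Glicksberg theorem, it has a fixed point $(\tau_n,\mu_n,\alpha_n,\beta_n)$. Put
$$U_n(z)=\max\Big\{0,\max_{s\in S_n}u(\tau_n(s),s,z)\Big\},\qquad \Pi_n(x)=\max\Big\{0,\max_{s\in S_n}\bar g(\tau_n(s),s,\mu_n(s),x)\Big\}.$$
Because $\alpha_n$ and $\beta_n$ are maximizers, almost all entrants attain these values, and
$$\int U_n\,d(G-\alpha_{n,Z})=\int\Pi_n\,d(H-\beta_{n,X})=0.\tag{A1}$$

We claim that $e\equiv0$. If $\tau_n(s)=-M$, no sender chooses $s$. Then $e(s)>0$, which forces $\tau_n(s)=M$, a contradiction. Hence $\tau_n>-M$, and so $e\ge0$ everywhere.

Now suppose that $\tau_n(s)=M$ for some $s$. Then all senders enter and choose actions with $\tau_n>M_1$, and no receiver chooses such an action. The sum of $e$ over these actions is at most $\varepsilon_n|S_n|-G(Z)<0$, a contradiction. Thus $\tau_n$ is interior and $e\equiv0$.

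Every $s\in S_n$ is therefore chosen by a positive mass of senders, and $\mu_n(s)$ is their distribution. They obtain $U_n$ at $s$, and no type obtains more than $U_n$. Hence
$$\tau_n(s)=\omega_{U_n}(s)=\int r_{U_n}(s,z)\,\mu_n(s)(dz).\tag{A2}$$

**Step 2: limit beliefs.** The functions $u$ and $g$ are uniformly continuous on $[-M,M]\times S_0\times Z\times X$. So the sequences $U_n$ and $\Pi_n$ are bounded and equicontinuous. Along a subsequence they converge uniformly to some $U$ and $\Pi$.

Set $\tau=\omega_U$ on $S$, and $K=K_U$. Then $r_{U_n}\to r_U$ uniformly on $S_0\times Z$, and $\max_{S_n}|\tau_n-\tau|\to0$. Let $L=\Delta(Z)$ and
$$E=\Big\{(s,\nu)\in S\times L:\ \int r_U(s,z)\,\nu(dz)=\tau(s),\quad \bar g(\tau(s),s,\nu,x)\le\Pi(x)\ \text{ for all }x\Big\}.$$
This set is closed. Its first condition says that $\nu$ is supported on $K(s)$.

By (A2), $E$ contains every limit point of a sequence $(s_n,\mu_n(s_n))$ with $s_n\in S_n$. Hence its section at each $s\in S_0$ is nonempty. For $s\notin S_0$ and $z\in K(s)$, we have $u(\tau(s),s,z)\ge0$. Assumption A(ii) then gives $g(\tau(s),s,\cdot,\cdot)<0$, so $(s,\delta_z)\in E$.

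Let $\nu_0(s)$ be a Borel selection from the sections of $E$. Define $\mu(s,\nu)=\nu$ if $(s,\nu)\in E$, and $\mu(s,\nu)=\nu_0(s)$ otherwise. Condition 4 and the inequalities in conditions 1 and 2 now hold at every signal.

**Step 3: limit allocation.** Let $\hat\beta_n$ be the image of $\beta_n$ under $(x,s)\mapsto(x,s,\mu_n(s))$. Along a further subsequence, $\hat\beta_n$ converges to a measure $\beta$ with $\beta_X\le H$. Each point of the support of $\beta_A$ is a limit of points $(s_n,\mu_n(s_n))$, so it lies in $E$.

Define $\alpha(dz,da)=\mu(a)(dz)\,\beta_A(da)$. This gives condition 3 and the equality in condition 1. Since $e\equiv0$,
$$\alpha_{n,Z}=\int\nu\,d\hat\beta_n+\varepsilon_n\sum_{s\in S_n}\mu_n(s)\ \longrightarrow\ \int\nu\,d\beta=\alpha_Z.$$
So $\alpha_Z\le G$, and (A1) passes to the limit.

Finally, $\int[\Pi_n(x)-\bar g(\tau_n(s),s,\nu,x)]\,d\hat\beta_n=0$ also passes to the limit. The limiting integrand is nonnegative on the support of $\beta$, so it vanishes $\beta$-a.e. This is the equality in condition 2. ∎

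### B Proof of Lemma 1

Let $t=\omega_U(s)$. Then $u(t,s,\cdot)\le U$, with equality at $z$. Fix $k$ with $\pi<k<g(t,s,z,x)$. Take $(t',s')$ from Assumption B, so close to $(t,s)$ that
$$|g(t',s',z',x)-g(t,s,z',x)|<k-\pi\qquad\text{for all }z'.$$
Then $u(t',s',z)>U(z)$. If $u(t',s',z')>U(z')$, then $u(t',s',z')>u(t,s,z')$. By B, this requires $g(t,s,z',x)>k$, and so $g(t',s',z',x)>\pi$. ∎

### C Proof of Theorem 2(ii)

If B fails, it fails at some $(t,s_0,z_0,x_0)$ for a set
$$Y=\{z:v(x_0,s_0,z)\le k\},\qquad k<v(x_0,s_0,z_0).$$
This set is compact. It is nonempty, since otherwise a small increase in $t$ would satisfy B.

Write $d(s,z)=c(s,z)-c(s_0,z)$. The contract $(t+\min_Yd(s,\cdot),s)$ attracts no type in $Y$, and it tends to $(t,s_0)$ as $s\to s_0$. For $s$ near $s_0$, it therefore does not attract $z_0$ either. That is, $\min_Yd(s,\cdot)\le d(s,z_0)$.

Let $Z'=Y\cup\{z_0\}$ and $\delta(s)=\min_{Z'}d(s,\cdot)$. Choose a probability measure $G'$ with support $Z'$ and enough weight on $z_0$ that $t_0:=\int v(x_0,s_0,z)\,dG'>k$. Note that $t_0<v(x_0,s_0,z_0)$. Let the receivers be a mass 2 of type $x_0$.

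There is a bounded open neighborhood $N$ of $s_0$ on which $\delta(s)$ is attained in $Y$ and $\max_Yv(x_0,s,\cdot)<t_0+\delta(s)$. Take a continuous $\chi:S\to[0,1]$ with $\chi(s_0)=0$ and $\chi=1$ off $N$. Set $C_0=t_0-\max_{Z'}c(s_0,\cdot)$ and
$$C(s)=C_0+|s-s_0|+\chi(s)\max\Big\{0,\ \max_{Z'}v(x_0,s,\cdot)-t_0-\delta(s)\Big\}.$$
Let $U(z)=t_0-c(s_0,z)-C_0\ge0$ and $\Pi=0$. Off $N$ we have $c(s,z)+C(s)-v(x_0,s,z')\ge|s-s_0|-U(z)$, so Assumption A holds in the new market. In that market,
$$\omega_U(s)=t_0+\delta(s)+C(s)-C_0,\qquad K_U(s)=\arg\min_{Z'}d(s,\cdot).$$

Let all senders and half of the receivers choose $s_0$, with belief $G'$. On $N\setminus\{s_0\}$, let the belief be a Borel selection from $K_U(s)\cap Y$. Off $N$, let it be any Borel selection from $K_U(s)$. By the choice of $N$ and $C$, no receiver gains at the reaction $\omega_U(s)$. This is a D1 CSE, and the matches of $z_0$ violate (2). ∎

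### D Proof of Proposition 1

Let $\gamma_s$ be the conditional distribution of $(z,x)$ given $s$. For almost every used action $s$, it is concentrated on the section of $\Gamma'$ at $s$. For those $s$, let $\mu(s)$ be its marginal on $Z$. For all other $s$, let $\mu(s)$ be the point mass at a Borel selection from $K(s)$.

Take $\alpha=\gamma_{Z\times S}$ and $\beta=\gamma_{X\times S}$. Conditions 1, 3 and 4 are immediate. The inequality in condition 2 follows from (2), and the equality follows from (4).

For the last claim, let $(z,s,x)$ and $(z',s,x')$ lie in $\Gamma$. By (2), $x$ ranks $z$ weakly above $z'$, and $x'$ ranks $z'$ weakly above $z$. If their rankings agree, both are indifferent, which gives (4). ∎

### E Proof of Lemma 2

By Assumption A(ii), any contract in (5) has $s\in S_0$. Its reaction is at most $\max_{S_0\times Z}V_\Pi$. A sustainable function is the upper envelope of zero and the functions $t-c(s,\cdot)$ generated by its contracts. This family is equicontinuous, so every sustainable function is continuous.

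**The largest function.** The zero function is sustainable. Let $R$ be the supremum of all sustainable functions. If $R(z)>0$, take sustainable $U_n$ with $U_n(z)\to R(z)$. A subsequence of the corresponding contracts converges, and the limit satisfies (5) for $R$. So $R$ is sustainable.

**It is deviation-proof.** Suppose instead that $v(x,s,z)-\omega_R(s)>\Pi(x)$ for some $x$, $s$ and $z\in K_R(s)$. Take $(t',s')$ from Lemma 1 with $\pi=\Pi(x)$, and let
$$U'=\max\{R,\ t'-c(s',\cdot)\}.$$
Each type $z'$ with $U'(z')>R(z')$ has $t'\le V_\Pi(s',z')$, so it can use the contract $(t',s')$. All other types can keep their contracts. Thus $U'$ is sustainable and $U'(z)>R(z)$, a contradiction.

**Comparison.** Let $\tilde U\ge0$ be deviation-proof, and suppose that $m:=\max(R-\tilde U)>0$, attained at $z$. Then $R(z)>0$, so $z$ has a contract $(t,s)$ for $R$. For all $z'$,
$$\tilde U(z')+c(s,z')\ \ge\ R(z')-m+c(s,z')\ \ge\ t-m,$$
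with equality at $z'=z$. Hence $z\in K_{\tilde U}(s)$ and $\omega_{\tilde U}(s)=t-m<V_\Pi(s,z)$, a contradiction. So $\tilde U\ge R$. If $\tilde U$ is also sustainable, then $\tilde U=R$. ∎

### F Proof of Theorem 3

Consider a D1 CSE. By Theorem 2 it is revealing, so $U$ is deviation-proof and $\gamma$ is concentrated on the compact set $\Gamma$. The projection of $\Gamma$ on $Z$ is closed and has full $\gamma_Z$-measure. On the open set $\{U>0\}$, $\gamma_Z$ equals $G$, which has full support. So the projection contains $\{U>0\}$.

Each $(z,s,x)\in\Gamma$ provides a contract $(\tau(s),s)$ that satisfies (5). Thus $U$ is sustainable, and $U=R_\Pi$ by Lemma 2. The other two conditions follow.

Conversely, suppose that the three conditions hold. Take $L=Z$ and $\tau=\omega_U$. Let $\mu(s,\ell)=\delta_\ell$ if $\ell\in K(s)$. Otherwise, let it be the point mass at a Borel selection from $K(s)$. Let $\alpha$ and $\beta$ be the distributions of $(z,(s,z))$ and $(x,(s,z))$ under $\gamma$.

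The inequality in condition 2 of Definition 1 holds because $R_\Pi$ is deviation-proof. The remaining requirements hold by construction, and the outcome is $\gamma$. ∎

### G Proof of Theorem 4

**Assumption B.** Fix $(t,s,z,x)$ and $k<v(x,s,z)$. The set $Y=\{z':v(x,s,z')\le k\}$ is compact and convex, and it excludes $z$. If it is empty, raise $t$ slightly.

Otherwise there is $p$ with $p\cdot z>m:=\max_{z'\in Y}p\cdot z'$. When $S=\mathbb R^n_+$, monotonicity gives $z\notin Y-\mathbb R^n_+$. Separating $z$ from this closed convex set gives such a $p$ with $p\ge0$. Put
$$s'=s+\varepsilon p,\qquad t'=t+C(s')-C(s)-\varepsilon m.$$
The utility of type $z'$ changes by $\varepsilon(p\cdot z'-m)$. This is positive for $z$ and nonpositive on $Y$, as required.

**(i)** Take any D1 CSE. One exists by Theorem 1, and it is revealing by Theorem 2. Define a convex function on $\mathbb R^n$ by
$$f(z)=\max\Big\{D(z),\ \max_{s\in S_0}[\tau(s)-C(s)+s\cdot z]\Big\}.$$
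By condition 1, $f=U+D$ holds $G$-a.e. By continuity, it holds on all of $Z$.

For $s\in S_0$, the affine function $\tau(s)-C(s)+s\cdot z$ lies below $f$. Within $Z$, it touches $f$ exactly on the nonempty set $K(s)$. Hence
$$K(s)=Z\cap\{z:s\in\partial f(z)\}.$$

Since $G$ has a density, almost every entrant $z$ lies in the interior of $Z$ and satisfies the conclusion of Lemma 3. Her action must then be $\sigma(z)=\nabla f(z)$, and she lies in the relative interior of $K(\sigma(z))$. Let $\Gamma'\subset\Gamma$ be a Borel set of full $\gamma$-measure that involves only such types.

For $(z,s,x)\in\Gamma'$, consider the convex function $v(x,s,\cdot)-\tau(s)-\Pi(x)$. By (2), it is nonpositive on $K(s)$. It vanishes at the relative interior point $z$, so it vanishes throughout:
$$v(x,s,z')-\tau(s)=\Pi(x)\qquad\text{for all }z'\in K(s).\tag{A3}$$
This implies (4), so Proposition 1 applies.

**(ii)** By (2), (3) and continuity,
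$$\Pi(x)=\max\Big\{0,\ \max_{s\in S_0,\,z\in K(s)}[v(x,s,z)-\tau(s)]\Big\}.$$
So $\Pi$ is Lipschitz. Since $H$ has a density, for $\gamma$-almost every $(z,s,x)\in\Gamma'$ the point $x$ is interior and $\Pi$ is differentiable there.

For each $z'\in K(s)$, (2) and (A3) show that $x$ maximizes $v(\cdot,s,z')-\Pi$. Hence $\nabla_xv(x,s,z')=\nabla\Pi(x)$. By Assumption 2, at most one $z'$ solves this equation, so $K(s)=\{z\}$. ∎

### H Proof of Theorem 5

**(i)** In either kind of equilibrium, some receivers are unmatched, so $\Pi(x)=0$ for some $x$. Because $R_\Pi$ is deviation-proof, $\omega_{R_\Pi}(s^\circ)\ge\min_{x,z}v(x,s^\circ,z)$. Therefore
$$R_\Pi(z)\ge\omega_{R_\Pi}(s^\circ)-c(s^\circ,z)>0\qquad\text{for all }z.$$
Moreover $V_\Pi=W_\Pi+b$. By deviation-proofness, $(z,s,x)\in\Gamma_\Pi$ if and only if
$$w(x,z)-\Pi(x)=W_\Pi(z)\quad\text{and}\quad s\in\Sigma(z):=\{s\in S_0:\ z\in K(s),\ \tau(s)=V_\Pi(s,z)\},$$
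where $K$ and $\tau$ are computed from $R_\Pi$. By Theorem 3, every D1 CSE thus yields a complete-information equilibrium.

Conversely, let $(\eta,\Pi)$ be a complete-information equilibrium. The correspondence $\Sigma$ has a closed graph. Its values are nonempty because $R_\Pi$ is positive, sustainable and deviation-proof. Let $\sigma$ be a Borel selection. The distribution of $(z,\sigma(z),x)$ under $\eta$ satisfies the conditions of Theorem 3.

For every matching $\eta$ and every continuous $\Pi\ge0$,
$$\int w\,d\eta\le\int W_\Pi\,dG+\int\Pi\,dH,$$
with equality if and only if $(\eta,\Pi)$ is a complete-information equilibrium. One such equilibrium exists by Theorem 1. So the equilibrium matchings are the maximizers of $\int w\,d\eta$, and each of them is supported by every equilibrium $\Pi$.

**(ii)** Let $\Pi$ and $\tilde\Pi$ be equilibrium profit functions, and let $\eta$ be an optimal matching. The functions $W_\Pi$ and $W_{\tilde\Pi}$ are Lipschitz. For $\eta$-almost every $(z,x)$, both are differentiable at $z$ with gradient $\nabla_zw(x,z)$. Hence $W_{\tilde\Pi}=W_\Pi+k$ on $Z$ for a constant $k$.

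It follows that $\tilde\Pi=\Pi-k$ on $\operatorname{supp}\eta_X$. On $\operatorname{supp}(H-\eta_X)$, both functions vanish. These two nonempty closed sets cover the connected space $X$, so they intersect. Thus $k=0$ and $\tilde\Pi=\Pi$. Then $U=R_\Pi$ is unique as well.

**(iii)** The function $U=\max_{s\in S_0}[\tau(s)-c(s,\cdot)]$ is Lipschitz. So $\gamma$-almost every $(z,s,x)$ satisfies
$$\nabla U(z)=-\nabla_zc(s,z),\qquad\nabla W_\Pi(z)=\nabla_zw(x,z).$$
These equations determine $s$ and $x$ as functions of $z$. Since $\gamma_Z=G$, they determine $\gamma$. ∎

### I Proof of Theorem 6

**Step 1: auxiliary functions.** Let $Q=[0,1]^d$ with the sup norm, and fix $p^*\in P$. For $j=1,\dots,d$, define
$$f_j(p)=(p_j^*-p_j)\operatorname{dist}(p,P).$$
Each $f_j$ is 2-Lipschitz, with $|f_j|\le1$. It is positive when $p_j=0$ and negative when $p_j=1$. The common zero set of the $f_j$ is $P$.

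For $p,q\in Q$, set $p_0=q_0=0$ and $\rho(p,q)=\max_{0\le i\le d}(p_i-q_i)\ge0$. Let $\epsilon=1/(6d)$ and $\kappa=1/(1+\epsilon)$, so that $\kappa\epsilon=1-\kappa$. Define
$$T_0(q)=\frac1{2d}\sum_{i=1}^dq_i,\qquad T_j(q)=T_0(q)-\epsilon\,(q_j+f_j(q)).$$
We claim that, for $k=0,\dots,d$,
$$T_k(p)=\min_{q\in Q}\,[T_k(q)+\rho(p,q)].\tag{A4}$$
Write $m=\rho(p,q)$ and $m'=\rho(q,p)$. Then $T_0(p)-T_0(q)\le m/2-m'/(2d)$. The function $T_k-T_0$ is $1/(2d)$-Lipschitz, and $\|p-q\|\le m+m'$. Hence $T_k(p)-T_k(q)\le m/2+m/(2d)\le m$. Taking $q=p$ gives equality in (A4).

**Step 2: the market.** There are two kinds of senders. The *anchors* $i=0,\dots,d$ have mass one each. The *movers* $(j,\theta)\in\{1,\dots,d\}\times[-1,1]$ are distributed by Lebesgue measure in $\theta$. Receiver type $j\ge1$ has mass 2. Receiver type 0 has mass $3d+2$, which exceeds the mass of all senders.

The actions are isolated points $h_0,\dots,h_d$ and triples $(k,q,e)\in\{0,\dots,d\}\times Q\times\mathbb R_+$. We call $k$ the *track* and $e$ the *effort*.

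The surplus $v(x,s,z)$ is zero if $s=h_x$, or if $s$ is on track $x$ and $z$ is a mover. In all other cases it is $-5$. (Adding one constant to both $v$ and $c$ would make them positive without affecting anything else.) The costs are as follows.

| Sender | Action | Cost |
|---|---|---|
| anchor $i$ | $h_i$ | $-1$ |
| anchor $i$ | $h_k$, $k\ne i$ | $5$ |
| anchor $i$ | $(k,q,e)$ | $e+q_i-2$ |
| mover $(j,\theta)$ | $(0,q,e)$ | $\kappa(e+T_0(q))-3$ |
| mover $(j,\theta)$ | $(j,q,e)$ | $\kappa(e+T_j(q))+(1-\kappa)\theta-3$ |
| mover $(j,\theta)$ | $(k,q,e)$, $k\notin\{0,j\}$ | $\kappa e+5$ |
| mover $(j,\theta)$ | $h_k$ | $5$ |

All costs are at least $-4$, and Assumption A holds. For Assumption B, the only nontrivial case is to separate a mover from the anchors on a track. Raise $e$ and $t$ by the same small amount. Anchors are indifferent, and movers gain because $\kappa<1$.

**Step 3: the Riley payoff.** Every equilibrium has $\Pi(0)=0$. Fix $\Pi\ge0$ with $\Pi(0)=0$, and write $\pi_k=\Pi(k)$ and $p_k=\min\{\pi_k,1\}$.

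Suppose that a contract satisfies $c(s,z)\le t\le v(x,s,z)-\pi_x$. Then $t\ge-4$, so $v(x,s,z)=0$ and $c(s,z)\le t\le-\pi_x\le0$. Anchor $i$ can therefore trade only at $h_i$, with receiver $i$. Mover $(j,\theta)$ can trade only on a track $k\in\{0,j\}$, with receiver $k$. In particular, any sustainable function gives anchor $i$ at most $1-p_i$.

A contract $(t,(k,q,e))$ offers every anchor $i$ at most $1-p_i$ if and only if
$$e\ge t+1+\rho(p,q).$$
Call the contract *admissible* if this inequality holds and $t\le-\pi_k$. Give anchor $i$ the payoff $1-p_i$, and give each mover her best admissible contract. Since all movers choose from the same set, this payoff function is sustainable. By the previous paragraph, it is the largest such function, so it equals $R_\Pi$.

By (A4), admissible contracts on tracks $0$ and $j$ give mover $(j,\theta)$ at most
$$y_0=3-\kappa-\kappa T_0(p)>0\qquad\text{and}\qquad y_j=3-\kappa-\kappa T_j(p)-(1-\kappa)(\pi_j+\theta),$$
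respectively. If $\pi_k\le1$, the bound on track $k$ is attained at $(t,q,e)=(-\pi_k,\,p,\,1-\pi_k)$. In particular, $y_0$ is always attained. Moreover,
$$y_j-y_0=(1-\kappa)\big[f_j(p)-\theta-(\pi_j-p_j)\big].$$

**Step 4: market clearing.** Consider a D1 CSE and $j\ge1$. By Theorem 3 and Step 3, receiver $j$ is matched only with anchor $j$ and with movers $(j,\theta)$ such that $\theta\le f_j(p)$. The mass of these matches is at most $2+f_j(p)$, with equality if $\pi_j<1$.

If $\pi_j\ge1$, this mass is below 2. Some receivers of type $j$ are then unmatched, so $\pi_j=0$, a contradiction. If $\pi_j=0$, the mass exceeds 2, which is infeasible. Thus $0<\pi_j<1$, all receivers of type $j$ are matched, and $f_j(p)=0$. This holds for every $j$, so $(\pi_1,\dots,\pi_d)=p\in P$.

Conversely, let $p\in P$ and $\Pi(k)=p_k$. Match anchor $i$ with receiver $i$ at $h_i$. Match mover $(j,\theta)$ with receiver $j$ at the action $(j,p,1-p_j)$ if $\theta<0$, and with receiver 0 at $(0,p,1)$ otherwise. This outcome satisfies the conditions of Theorem 3.

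All senders who take the same action have the same value to each receiver, so (4) holds. By Proposition 1, the labels can be dropped. ∎
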